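\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\rl}{\mathrm l}
\newcommand{\rg}{\mathrm r}
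\newcommand{\vac}{\mathrm{vac}}
\newcommand{\coinf}{C_0^\infty}

\begin{document}
\title[Hawking effect at arbitrary coupling]{Hawking effect for interacting fermions\\ at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the model of self-interacting Dirac fermions outside a collapsing star introduced by Bouvier and G\'erard. Their proof of the Hawking effect for static local observables assumes the asymptotic completeness of a wave morphism. We show that this assumption can fail, and we prove the Hawking effect without it, for every non-quadratic interaction of the model, of any strength, and for every even initial state in the folium of the vacuum. This is done for an explicit dense class of potentials and for a dense $G_\delta$ set of potentials. For quadratic interactions the statement is false. The main step is a non-perturbative uniqueness theorem for the incoming vacuum of a locally interacting Fermi field.
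\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
\subsection{Introduction}
According to Hawking \cite{Ha}, a quantum field which is in its vacuum state before the collapse of a star is found at late times in a stationary state, the \emph{Unruh state} \cite{U}. In this state the modes coming from the horizon are thermal at temperature $\kappa/2\pi$, where $\kappa$ is the surface gravity.

For linear fields this is a theorem in several settings. We mention the works of Bachelot \cite{Ba0,Ba1} and Melnyk \cite{Me} on spherical stars, and of H\"afner \cite{H} on rotating ones. Another approach, based on the short distance behavior of the state, is due to Fredenhagen and Haag \cite{FH}; see \cite{GMS} for a recent development.

The only rigorous treatment of a collapse with a non-linear field that we know is by Bouvier and G\'erard \cite{BG}. For observables which follow the star into the black hole, their results are unconditional. For an observer at rest (their \emph{Hawking effect II}), they prove that the state converges on the range of a wave morphism $\gamma$. To reach the local observables they assume \emph{asymptotic completeness}:
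\[
{\rm (AC)}\qquad \gamma\text{ is surjective},
\]
and they leave its validity open \cite[Subsect.~6.5]{BG}. Initial states other than the vacuum are moreover required to be invariant under the interacting dynamics of the past.

The surjectivity of wave morphisms for local perturbations of a Fermi gas goes back to Botvich and Malyshev \cite{BM}. The same circle of ideas underlies the constructions of non-equilibrium steady states in \cite{FMU,JOP,CMP}. These works sum the Dyson series, and they need a small coupling constant as well as integrable free correlations.

In this paper we prove the Hawking effect for static observables with no restriction on the size of the coupling. We do not verify (AC), which is in fact false for some of the models that we cover.

\subsection{The toy model}\label{sec1.2}
The space-time is $\{(t,x):x>z(t)\}$, where the star boundary $z(t)$ is constant for $t\le0$ and behaves like $-t-A_0\e^{-2\kappa t}$ for large $t$. The free field solves
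\begin{equation}\label{dirac}
\partial_t\psi+L\partial_x\psi+\ii V(x)\psi=0,\qquad \psi_1(t,z(t))=\lambda(t)\psi_2(t,z(t)),
\end{equation}
with $L={\rm diag}(1,-1)$ and $\lambda=((1+\dot z)/(1-\dot z))^{1/2}$. The potential $V$ tends to $0$ at $-\infty$ and to $m\Gamma$ at $+\infty$, where $m>0$ and $\Gamma$ is a selfadjoint involution anticommuting with $L$. The potentials allowed in \cite{BG} form the union of complete metric spaces $\cV_\epsilon$, $0<\epsilon<1$, defined in Subsect.~\ref{sec2.1}.

We fix an interval $J\Subset\,]z(0),+\infty[$ and $g\in L^2(J)$ with $\|g\|=1$. The interaction of \cite{BG} is
\begin{equation}\label{inter}
I=(\psi^*(g)M\psi(g))^n,\qquad n\ge2,\quad M=M^*\in M_2(\cc).
\end{equation}
Let $\mu_1,\mu_2$ be the eigenvalues of $M$, and $N_1,N_2$ the occupation numbers of the corresponding modes in $g\otimes\cc^2$. Then
\[
I=\mu_1^nN_1+\mu_2^nN_2+UN_1N_2,\qquad U=(\mu_1+\mu_2)^n-\mu_1^n-\mu_2^n.
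\]
The field equation is non-linear exactly when $U\ne0$. This excludes only the case $\det M=0$ and, for odd $n$, the case ${\rm Tr}\,M=0$. More generally we denote by $\cI_g$ the set of even selfadjoint elements of $\CAR(g\otimes\cc^2)$ which are not polynomials of degree $\le2$ in the fields.

Let $\fA_t$ be the algebra of observables at time $t$, $\fA_\infty$ the algebra of the eternal black hole, $\tau(s,t):\fA_t\to\fA_s$ the interacting dynamics, and $\omega_\vac$ the vacuum state on $\fA_0$.

\subsection{Results}\label{sec1.3}
We say that \emph{the Hawking effect holds for $(V,I)$} if there is a state $\omega_{\rm H}$ on $\fA_\infty$ such that
\begin{equation}\label{hawking}
\lim_{t\to+\infty}\omega(\tau(0,t)A)=\omega_{\rm H}(A),\qquad A\in\bigcup_{s}\fA_s,
\end{equation}
for every even state $\omega$ in the folium of $\omega_\vac$. All local observables are included in \eqref{hawking}.

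\subsubsection{Hawking effect}
We say that $V$ has a \emph{centrifugal tail} if for all large $x$
\begin{equation}\label{tail}
V(x)=W(x)\Gamma,\qquad W(x)=m+\frac1{x(mx-1)}.
\end{equation}
The name comes from the identity $W^2+W'=m^2+2x^{-2}$. The tail may start arbitrarily far from the star.

\begin{theorem}\label{thA}
Let $V\in\cV_\epsilon$ have a centrifugal tail. Assume that $g\ge0$, or that $V=0$ on $J$, or more generally that $(V,g)$ is non-degenerate (Def.~\ref{nondeg}). Then the Hawking effect holds for $(V,I)$, for every $I\in\cI_g$.
\end{theorem}

\begin{theorem}\label{thB}
Let $g$ be arbitrary and $0<\epsilon<1$. There is a dense $G_\delta$ set of potentials $V\in\cV_\epsilon$ such that the Hawking effect holds for $(V,I)$, for every $I\in\cI_g$.
\end{theorem}

In both theorems $\omega_{\rm H}$ is stationary and depends on the collapse only through $\kappa$. Moreover $\omega_{\rm H}\circ\gamma$ is the free Unruh state, so $\omega_{\rm H}$ extends the state $\omega_{\rm H,II}$ of \cite{BG} from the range of $\gamma$ to all of $\fA_\infty$.

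\subsubsection{Counterexamples}
\begin{theorem}\label{thC}
Let $V\in\cV_\epsilon$ vanish on $J$ and let $n\ge2$. There exist $g\in\coinf(J)$ and $\mu_1>0$ such that, for the interaction \eqref{inter} with $M={\rm diag}(\mu_1,\mu_2)$:
\begin{enumerate}
\item {\rm (AC)} fails for every $\mu_2\in\rr$;
\item if $\mu_2=0$, then $\omega_\vac(\tau(0,t)A)$ has no limit for some local observable $A$.
\end{enumerate}
\end{theorem}

By (1), Thm.~\ref{thA} cannot be deduced from the conditional theorem of \cite{BG}. By (2), the hypothesis $U\neq0$ cannot be dropped.

We do not prove the Hawking effect for \emph{every} $V\in\cV_\epsilon$, and this remains open. The obstacle is the slow escape of particles with energy close to $\pm m$, see Remark~\ref{flat}.

\subsubsection{Method}
We adjoin to $\fA_\infty$ the partners of the Hawking particles \cite{Wa,U}, which make the incoming state pure. Every limit point of the evolved state is then an \emph{incoming vacuum}: it is annihilated by the incoming annihilation operators. This is the algebraic version of the asymptotic vacua of Hilbert space scattering theory, see e.g.\ \cite{DG}. The main point is that there is only one even incoming vacuum (Thm.~\ref{unique}).

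The proof has two parts. Thermal radiation contains particles of arbitrarily high energy, and their scattering on a quartic interaction reveals the field in the interaction region. Through a reduction formula of LSZ type \cite{LSZ}, this makes every incoming vacuum cyclic for the outgoing fields. We then use compactness, in an argument modeled on the zero--two law for Markov operators \cite{OS}.

Combining irreducibility with compactness is a known way to treat classical open systems without perturbation theory, see \cite{EPR}. The passage from Thm.~\ref{thA} to Thm.~\ref{thB} is a Baire argument in the spirit of Simon \cite{S}.

\subsection{Plan of the paper}
Sect.~\ref{sec2} collects what we need on the linear equation. In Sect.~\ref{sec3} we define incoming vacua and relate them to the collapse. Sect.~\ref{sec4}, which can be read independently, contains the uniqueness theorem. Thms.~\ref{thA}, \ref{thB} and \ref{thC} are proved in Sect.~\ref{sec5}. An auxiliary lemma is in Appendix~\ref{app}.

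\subsection{Notations}
Scalar products are antilinear on the left, and the generators $\psi(h)$ of $\CAR(\fh)$ are antilinear in $h$. A gauge-invariant quasi-free state has covariance $c$ if $\omega(\psi^*(h)\psi(h'))=(h'|ch)$. The graded commutator is denoted by $[\cdot,\cdot]_\pm$. We omit the symbol of a GNS representation. The canonical basis of $\cc^2$ is $(e_1,e_2)$, and $f_j=g\otimes e_j$. Finally $H^q$ are the Sobolev spaces and $C_b^q$ the spaces of bounded H\"older functions on $\rr$.

\section{Classical free dynamics}\label{sec2}
In this section we fix the hypotheses and recall some known facts on \eqref{dirac}. We then study the scattering solutions for potentials with a centrifugal tail.

\subsection{Notations and hypotheses}\label{sec2.1}
\subsubsection{Collapsing star}
We assume that $z\in C^2(\rr)$ is constant for $t\le0$, that $-1<\dot z\le0$, and that for some $A_0,\kappa>0$
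\begin{equation}\label{star}
z(t)=-t-A_0\e^{-2\kappa t}+z_1(t),\qquad |z_1(t)|+|\dot z_1(t)|=O(\e^{-4\kappa t}),\quad t\to+\infty.
\end{equation}
Thus $z(t)+t$ increases to $0$. This fixes the origin of the $x$ axis, and $z(0)<0$. We set
\[
\beta=2\pi/\kappa,\qquad c(E)=(1+\e^{-\beta E})^{-1}.
\]

\subsubsection{Dirac operators}
For $0<\epsilon<1$, $\cV_\epsilon$ is the set of $V=V^*\in C^1(\rr;M_2(\cc))$ such that
\begin{align*}
\langle x\rangle^{1+\epsilon}\big(|V(x)-m\Gamma|+\langle x\rangle|V'(x)|\big)&\to0,\quad x\to+\infty,\\
\langle x\rangle^{2+\epsilon}\big(|V(x)|+\langle x\rangle|V'(x)|\big)&\to0,\quad x\to-\infty.
\end{align*}
It is complete for the corresponding weighted supremum distance.

Let $\fh_t=L^2(]z(t),+\infty[;\cc^2)$, seen as a subspace of $\fh=L^2(\rr;\cc^2)$. We write $b=\ii L\partial_x-V$ both for the differential expression and for the selfadjoint operator on $\fh$. Its realization on $\fh_0$ with the boundary condition of \eqref{dirac} is $b_0$.

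By \cite{Ba1}, see \cite[Sect.~2]{BG}, equation \eqref{dirac} has a unitary propagator $u(s,t):\fh_t\to\fh_s$ with propagation speed at most $1$. Call $h(s,x)$ \emph{admissible} if it is $C^1$ up to the boundary, satisfies the boundary condition, and decays rapidly as $x\to+\infty$ together with its first derivatives. For such $h$ one has Duhamel's formula
\begin{equation}\label{duh0}
\partial_s\big(u(s_1,s)h(s)\big)=u(s_1,s)(\partial_s-\ii b)h(s).
\end{equation}

\subsection{Scattering results}\label{sec2.2}
Let $D=\ii\partial_x$ on $L^2(\rr)$. For $\varphi\in L^2(\rr)$ we set $\varphi_t=(\varphi(\cdot+t),0)\in\fh$.

Let $b^m=\ii L\partial_x-m\Gamma$. We denote by $\fk\subset\fh$ the spectral subspace of the velocity on which $\zeta_t:=\e^{-\ii tb^m}\zeta$ moves to the right as $t$ increases. Let $\fk_0$ be the set of $\zeta\in\fk$ with Fourier transform in $\coinf(\rr\setminus\{0\})$; it is a core for $b^m$ on $\fk$. For $\zeta\in\fk_0$, non-stationary phase gives $\|\one_{\{x\le v t\}}\zeta_t\|=O(t^{-\infty})$ for some $v>0$. Fix a smooth $0\le\chi\le1$, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. For $\varphi\in\coinf(\rr)$ and $\zeta\in\fk_0$ we obtain
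\begin{equation}\label{cook}
\|V\varphi_t\|+\|(b\chi-\chi b^m)\zeta_t\|+\|\one_J\varphi_t\|+\|\one_J\zeta_t\|=O(t^{-1-\epsilon}),\quad t\to+\infty,
\end{equation}
uniformly for $V$ in bounded subsets of $\cV_\epsilon$.

We use the completeness of the linear scattering theory, see \cite{Da} and \cite[Subsect.~6.1]{BG}: the wave operator
\[
\cW(\varphi,\zeta)=\lim_{t\to+\infty}\e^{\ii tb}(\varphi_t+\zeta_t)
\]
is unitary from $L^2(\rr)\oplus\fk$ onto $\fh$ and intertwines $D\oplus b^m$ with $b$. The \emph{free Unruh state} is the quasi-free state with covariance $\cW(c(D)\oplus\one_{\rr^+}(b^m))\cW^*$.

\subsection{Partner modes}
Define a unitary operator $K:L^2(\rr)\oplus L^2(\rr)\to L^2(\rr)$ by
\[
K(\varphi,\tilde\varphi)(v)=(\kappa|v|)^{-1/2}\begin{cases}\varphi(\kappa^{-1}\log|v|),&v<0,\\ \ii\,\tilde\varphi(\kappa^{-1}\log v),&v>0.\end{cases}
\]
Let $n_+=(\sqrt c,\sqrt{1-c})$ and $n_-=(\sqrt{1-c},-\sqrt c)$, and let $\Pi^\rl(E)$ be the orthogonal projection of $\cc^2$ on $n_+(E)$. The next lemma is Unruh's computation \cite{U}.

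\begin{lemma}\label{unruh}
One has $K^*\one_{\rr^+}(-\ii\partial_v)K=\Pi^\rl(D)$.
\end{lemma}
\begin{proof}
For $\eta\in\coinf(\rr)$, $K$ maps $\int\e^{-\ii Ex}(\pm\e^{\pm\pi E/\kappa},1)\eta(E)dE$ to
\[
\ii\kappa^{-1/2}\int(v\pm\ii0)^{-1/2-\ii E/\kappa}\eta(E)dE,
\]
which lies in the Hardy space ${\rm Ran}\,\one_{\rr^\pm}(-\ii\partial_v)$. The vector $(\pm\e^{\pm\pi E/\kappa},1)$ is proportional to $n_\pm(E)$, and the lemma follows by density.
\end{proof}

Let $\Lambda=\Lambda(t)=\e^{\kappa t}/A_0$. For compactly supported $F\in L^2(\rr)$ we set
\[
F^{t,s}(x)=\big(0,\Lambda^{1/2}F(\Lambda(x+s))\big).
\]

\begin{lemma}\label{cov}
For $F\in\coinf(\rr)$ and $\zeta\in\fk_0$, as $t\to+\infty$,
\begin{align*}
(F^{t,0}|\one_{\rr^+}(b_0)F^{t,0})&\to(F|\one_{\rr^+}(-\ii\partial_v)F),\\
(\chi\zeta_t|\one_{\rr^+}(b_0)\chi\zeta_t)&\to(\zeta|\one_{\rr^+}(b^m)\zeta).
\end{align*}
\end{lemma}
\begin{proof}
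We apply Lemma~\ref{intertw}. In the first case we take $J_tF=\one_{\{x>z(0)\}}F^{t,0}$, $B_t=\Lambda^{-1}b_0$, $B=-\ii\partial_v$, and use that $V$ is bounded. In the second we take $J_t\zeta=\chi\zeta_t$, $B_t=b_0$, $B=b^m$, and use \eqref{cook}.
\end{proof}

\subsection{Non-degenerate pairs}
The equation $b\phi=E\phi$ reads $\phi'=-\ii L(E+V)\phi$. Let $\Phi(E,x)$ be its fundamental matrix, normalized by $\Phi(E,x_0)=\one$ at some point $x_0$. Then
\[
G(E)=(2\pi)^{-1/2}\int\Phi(E,x)\overline{g(x)}dx\in M_2(\cc)
\]
is an entire function of exponential type.

\begin{definition}\label{nondeg}
The pair $(V,g)$ is \emph{non-degenerate} if $\det G\not\equiv0$.
\end{definition}
This condition does not depend on $x_0$, and it involves only the restriction of $V$ to $J$.

\begin{lemma}\label{dense}
The pair $(V,g)$ is non-degenerate if $V=0$ on $J$, or if $g\ge0$. For any $g$, the potentials with a centrifugal tail such that $(V,g)$ is non-degenerate are dense in $\cV_\epsilon$.
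\end{lemma}
\begin{proof}
If $V=0$ on $J$, then $\det G$ is a non-zero multiple of the product of the two entire functions $\int\e^{\pm\ii Ex}\overline g\,dx$.

Let $g\ge0$, let $[a,a']$ be the convex hull of its support, and take $E=\ii\eta$ with $\eta\to+\infty$. If $\phi$ is the solution with $\phi(a)=e_1$, then $Y=\e^{-\eta(x-a)}\phi$ satisfies
\[
Y_1'=-\ii(VY)_1,\qquad Y_2'=-2\eta Y_2+\ii(VY)_2.
\]
By Gronwall's lemma $Y$ is bounded on $[a,a']$. Hence $Y_2=O(\eta^{-1})$ and $Y_1=\exp(-\ii\int_a^xV_{11})+O(\eta^{-1})$. The normalized measure $\e^{\eta x}g\,dx$ concentrates at $a'$, so the direction of $\int\phi g\,dx$ tends to that of $e_1$. In the same way the solution equal to $e_2$ at $a'$ gives the direction $e_2$. Therefore $G(\ii\eta)$ is invertible for large $\eta$.

Since $W-m=O(x^{-2})$, $W'=O(x^{-3})$ and $\epsilon<1$, the potentials $V+\chi(x/j-1)(W\Gamma-V)$ tend to $V$ in $\cV_\epsilon$ as $j\to\infty$. So we may assume that $V$ has a centrifugal tail. Consider then $(1-s\chi_J)V$, where $\chi_J\in\coinf(\rr)$ is real and equal to $1$ on $J$. The corresponding $\det G(E)$ is entire in $s$, and for a suitable $E$ it is non-zero at $s=1$. It is thus non-zero for all small $s\ne0$.
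\end{proof}

\subsection{Potentials with a centrifugal tail}\label{sec2.5}
In this subsection \eqref{tail} holds for $x\ge x_0>1/m$. For real $E$, the flux $|\phi_1|^2-|\phi_2|^2$ of a solution of $b\phi=E\phi$ is independent of $x$.

\subsubsection{Jost solutions}
Let $\phi^-$ be the solution asymptotic to $\e^{\ii Ex}e_2$ at $-\infty$, and $\alpha(E)=\phi^-(E,x_0)$. Then
\begin{equation}\label{alpha}
|\alpha_2|^2-|\alpha_1|^2=1,\qquad\alpha\in C_b^{1+\epsilon/2}.
\end{equation}
Indeed $\int_{-\infty}^{x_0}\langle x\rangle^{1+\epsilon/2}|V|dx<\infty$. Hence the Volterra series for $\alpha$ converges in the Banach algebra of Fourier transforms of measures with a finite moment of order $1+\epsilon/2$.

On the right the solutions are explicit. The selfadjoint involution $\Sigma=-\ii L\Gamma$ anticommutes with $L$, and $b=\ii L(\partial_x-W\Sigma)$ for $x\geq x_0$. Take a unit vector with $\Sigma s_+=s_+$, and set $s_-=Ls_+$. For $\phi=Xs_++Ys_-$ the equation becomes
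\[
EY=\ii(X'-WX),\qquad EX=\ii(Y'+WY),
\]
so that $-X''+2x^{-2}X=(E^2-m^2)X$. We take $X=E\e^{\ii kx}(x^{-1}-\ii k)$, where
\[
k=\ii\sqrt{m^2-E^2}\ \text{ for }|E|\le m,\qquad k=-E\sqrt{1-m^2/E^2}\ \text{ for }|E|>m.
\]
The two components of $s_+$ have equal modulus. After normalization we thus get a solution $\phi^+$ with $\phi^+(E,x_0)=(1,r(E))$, where
\begin{equation}\label{refl}
r=\e^{\ii\vartheta}\,\frac{E-\ii\ell}{E+\ii\ell},\qquad \ell=-W(x_0)-\frac1{x_0}+\frac{k^2x_0}{1-\ii kx_0},
\end{equation}
and $\vartheta$ is a real constant. For $|E|\le m$ we have $\ell<0$ and $|r|=1$, and $\phi^+$ decays at $+\infty$. For $|E|>m$ its flux is
\begin{equation}\label{flux}
1-|r|^2=\frac{4|E|\,|k|^3x_0^2}{(1+k^2x_0^2)|E+\ii\ell|^2}>0.
\end{equation}
In particular $E+\ii\ell$ never vanishes on $\rr$. The function $r$ is smooth away from $\pm m$. It is holomorphic near $E=\infty$ and vanishes there. Near $\pm m$ it has the form $r_1(E)+k^3r_2(E)$ with $r_1,r_2$ analytic. Hence $r\in C_b^{3/2}$.

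\subsubsection{Scattering solutions}
Let $d(E)$ be the coefficient of $\e^{-\ii Ex}e_1$ in the asymptotics of $\phi^+$ at $-\infty$. Computing $\det(\phi^+,\phi^-)$, we find that $d=\alpha_2-r\alpha_1$ up to a constant phase. By \eqref{alpha}, $|d|\ge(|\alpha_1|+|\alpha_2|)^{-1}$ is bounded below. The solutions with unit incoming flux from the left and from the right are
\[
\phi^\rl=d^{-1}\phi^+,\qquad\phi^\rg=d^{-1}(1-|r|^2)^{1/2}\phi^-.
\]
We use the standard stationary form of the wave operator, which follows from Stone's formula (see e.g.\ \cite{We}). Diagonalize $D$ by $\varphi=(2\pi)^{-1/2}\int\e^{-\ii Ex}\hat\varphi(E)dE$. There is a diagonalization $\fk\simeq L^2(\{|E|>m\})$ of $b^m$ for which
\[
\cW^{-1}h=(h^\rl,h^\rg),\qquad h^{\rl/\rg}(E)=(2\pi)^{-1/2}\int(\phi^{\rl/\rg}(E,x)|h(x))_{\cc^2}dx.
\]
In particular $f_j^{\rl/\rg}=\overline{y_j^{\rl/\rg}}$, where the $\cc^2$-valued functions $y^{\rl/\rg}$ are
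\begin{equation}\label{ylr}
y^\rl=d^{-1}G\begin{pmatrix}1\\r\end{pmatrix},\qquad y^\rg=d^{-1}(1-|r|^2)^{1/2}G\alpha.
\end{equation}
Note that $y^\rg=0$ on $[-m,m]$.

\begin{proposition}\label{sobolev}
One has $y^\rl,y^\rg\in H^q(\rr;\cc^2)$ for some $q>1$.
\end{proposition}
\begin{proof}
The functions $y^{\rl/\rg}$ are square integrable. Solving \eqref{ylr} for $G$ at large $|E|$, we see that $G\in L^2(\rr)$. By the Paley--Wiener theorem $G$ belongs to every $H^q$.

Take $1<q<\min(1+\epsilon/2,5/4)$. The functions $r$, $\alpha$, $d^{-1}$ belong to $C_b^{1+\epsilon/2}$, so they are multipliers of $H^q$. The same holds for $(1-|r|^2)^{1/2}$ away from $\pm m$. Near $\pm m$ it is, by \eqref{flux}, the product of a $C^{3/2}$ function and $(|E|-m)_+^{3/4}$. The latter belongs to $H^q_{\rm loc}$, and $H^q$ is an algebra.
\end{proof}

\begin{proposition}\label{windows}
Let $(V,g)$ be non-degenerate. There is $\delta>0$ such that for each $\Delta\in\rr$ there is a sequence $p_n\to+\infty$ with the following properties, for both signs.
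\begin{enumerate}
\item The vectors $y^\rl(E)$, $y^\rg(E)$ are linearly independent if $|E\mp p_n|\le\delta$.
\item On $[-\delta,\delta]$, the function $p\mapsto y^\rl(\pm(\Delta-2p_n+p))$ is a continuous non-vanishing scalar function times a smooth function $\theta_n^\pm$, and $\theta_n^\pm$ converges in $C^2$ to a nowhere vanishing limit.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $y=d\,y^\rl$ extends holomorphically to a region $\{|E|\ge C\}$ of $\cc$, where it has exponential type. Let $Z$ be the set of zeros in this region of $\det G$, and of those of $y_1$, $y_2$, $y_1-y_2$ which are not identically zero. By Jensen's formula in an annulus, $Z$ has $O(\rho)$ points of modulus at most $\rho$.

Consider the $p\in[\rho,2\rho]$ such that $p$ or $2p-\Delta$ lies within $2\delta$ of $Z\cup(-Z)$. For large $\rho$ they form a set of measure at most $C'\delta\rho$, with $C'$ independent of $\Delta$ and of $\delta\le1$. We fix $\delta<\min(1,1/C')$ and choose $p_n\to+\infty$ outside these sets. Then (1) follows from \eqref{ylr}.

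We have $y\not\equiv0$ since $\det G\not\equiv0$. On the discs of radius $2\delta$ centered at $\pm(\Delta-2p_n)$, the ratio $y_1/y_2$ is either constant or omits the values $0,1,\infty$. By the theorems of Montel and Hurwitz, along a subsequence one of $y/y_1$, $y/y_2$ converges locally uniformly on the recentered discs to a holomorphic function. One component of the limit equals $1$. This proves (2).
\end{proof}

\begin{remark}\label{flat}
If $V=m\Gamma$ near $+\infty$, then \eqref{refl} holds with $\ell=\ii k-m$, and $1-|r|^2$ vanishes only like $|k|$. In general $y^\rg$ then has a singularity $(|E|-m)_+^{1/4}$, and Prop.~\ref{sobolev} fails. This is the only place where the difference between the two tails matters.
\end{remark}

\section{Interacting quantum dynamics}\label{sec3}
In this section $V\in\cV_\epsilon$ is arbitrary, and $I$ is any even selfadjoint element of $\CAR(g\otimes\cc^2)$. If $P_g$ is the orthogonal projection on $g\otimes\cc^2$, we have
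\[
\|[I,\psi(h)]\|\le2\|I\|\,\|P_gh\|.
\]

\subsection{The interacting dynamics}
Let $\fA_t=\CAR(\fh_t)$ and $\fA_\infty=\CAR(\fh)$. The vacuum $\omega_\vac$ is the pure quasi-free state on $\fA_0$ with covariance $\one_{\rr^+}(b_0)$. The free dynamics is $\tau^V(s,t)\psi(h)=\psi(u(s,t)h)$. Following \cite[Sect.~4]{BG}, the interacting dynamics is $\tau(s,t)={\rm Ad}\,R(s,t)\circ\tau^V(s,t)$, where
\[
\partial_tR(s,t)=-\ii R(s,t)\,\tau^V(s,t)(I),\qquad R(s,s)=\one.
\]
If $h$ is admissible, differentiating $\tau(s_1,s)\psi(h(s))$ with the help of \eqref{duh0} gives
\begin{multline}\label{duh}
\|\tau(s_1,s_2)\psi(h(s_2))-\psi(h(s_1))\|\\
\le\int_{s_1}^{s_2}\big(\|(\partial_s-\ii b)h(s)\|+2\|I\|\,\|P_gh(s)\|\big)ds.
\end{multline}

We now adjoin the partner modes. Let $\widehat\fA=\CAR(\fh\oplus L^2(\rr))\supset\fA_\infty$, and denote the new fields by $\tilde\psi(\tilde\varphi)$. On $\widehat\fA$ we define the free group $\sigma_t$ by
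\[
\sigma_t\psi(h)=\psi(\e^{-\ii tb}h),\qquad\sigma_t\tilde\psi(\tilde\varphi)=\tilde\psi(\e^{-\ii tD}\tilde\varphi),
\]
and the interacting group by
\begin{equation}\label{tau}
\tau_t={\rm Ad}\,R_t\circ\sigma_t,\qquad\partial_tR_t=-\ii R_t\,\sigma_t(I),\quad R_0=\one.
\end{equation}
Fix $s\ge0$. By finite propagation speed and the Dyson series, $\tau_{\pm s}$ preserve $\bigcup_t\fA_t$, and for $A$ in this union
\begin{equation}\label{finite}
\tau(t-s,t)A=\tau_s(A)\quad\text{for all large }t.
\end{equation}

\subsection{Incoming vacua}
For $X=(\varphi,\tilde\varphi,\zeta)\in L^2(\rr)\oplus L^2(\rr)\oplus\fk$, the \emph{incoming field} is
\begin{equation}\label{infield}
\Psi(X)=\lim_{s\to+\infty}\tau_{-s}\psi(\varphi_s+\chi\zeta_s)+\tilde\psi(\tilde\varphi).
\end{equation}
For $\varphi\in\coinf(\rr)$ and $\zeta\in\fk_0$, the limit exists in norm by \eqref{cook} and Cook's argument, locally uniformly in $(V,I)$. By density it exists for all $X$, and $\|\Psi(X)\|=\|X\|$. Hence the wave morphism
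\[
\gamma=\lim_{s\to+\infty}\tau_{-s}\circ\sigma_s
\]
exists pointwise on $\widehat\fA$, and $\Psi(X)=\gamma\big(\psi(\cW(\varphi,\zeta))+\tilde\psi(\tilde\varphi)\big)$. The morphism in (AC) is the restriction of $\gamma$ to $\fA_\infty$.

Let $\Pi$ be the projection $\Pi^\rl(D)\oplus\one_{\rr^+}(b^m)$.

\begin{definition}\label{invac}
An \emph{incoming vacuum} is a state $\nu$ on $\widehat\fA$ whose GNS vector is annihilated by $\Psi(X)$ for $X\in{\rm Ker}\,\Pi$ and by $\Psi(X)^*$ for $X\in{\rm Ran}\,\Pi$. The set of even incoming vacua is denoted by $\cS(V,I)$.
\end{definition}
Equivalently, $\nu\circ\gamma$ is the pure quasi-free state defined by $\Pi$. Since $\Pi$ is a projection, it suffices to check that
\begin{equation}\label{twopoint}
\nu(\Psi(X)^*\Psi(X))=(X|\Pi X)
\end{equation}
for a dense set of $X=(\varphi,\tilde\varphi,0)$ and for a dense set of $X=(0,0,\zeta)$.

\begin{lemma}\label{closed}
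The set $\cS(V,I)$ is invariant under $\nu\mapsto\nu\circ\tau_t$. If $(V_n,I_n)\to(V,I)$, $\nu_n\in\cS(V_n,I_n)$ and $\nu_n\to\nu$ in the weak-$*$ topology, then $\nu\in\cS(V,I)$.
\end{lemma}
\begin{proof}
The first claim holds because $\tau_t\gamma=\gamma\sigma_t$ and $\Pi$ commutes with the free evolution. For fixed $s$, the expression under the limit in \eqref{infield} is norm continuous in $(V,I)$ by the Dyson series. By local uniformity and density, so is $\Psi(X)$. This gives the second claim.
\end{proof}

\subsection{Left propagation}
The following lemma describes the concentration of reflected wave packets, as in \cite{Ba1}. It also keeps track of their partners.

\begin{lemma}\label{left}
Let $\varphi,\tilde\varphi\in\coinf(\rr)$, $F_-=K(\varphi,0)$, $F_+=K(0,\tilde\varphi)$ and $F=F_-+F_+$. Let $\theta(s)=\int_0^sV_{22}(-x)dx$. Then
\[
\lim_{s\to+\infty}\limsup_{t\to+\infty}\big\|\tau(0,t-s)\psi(\varphi_s)+\tau(0,t)\psi(F_+^{t,t})-\psi(\e^{\ii\theta(\infty)}F^{t,0})\big\|=0.
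\]
\end{lemma}
\begin{proof}
Fix $s$ large. We prove the following three estimates as $t\to+\infty$, with $C$ independent of $s$. Together they imply the lemma.
\begin{align}
\|\tau(s,t-s)\psi(\varphi_s)-\psi(F_-^{t,s})\|&\le Cs^{-1}+o(1),\label{l1}\\
\|\tau(s,t)\psi(F_+^{t,t})-\psi(F_+^{t,s})\|&\le Cs^{-1},\label{l2}\\
\|\tau(0,s)\psi(F^{t,s})-\psi(\e^{\ii\theta(s)}F^{t,0})\|&=o(1).\label{l3}
\end{align}

For \eqref{l1} we use the solution of \eqref{dirac} with $V=0$ given by
\[
h(s',x)=\big(\varphi(x-s'+t),H_t(x+s')\big),\qquad H_t(z(s')+s')=\frac{\varphi(z(s')-s'+t)}{\lambda(s')},
\]
and $H_t=0$ on $[0,+\infty[$. The reflection takes place at times $s'=t/2+O(1)$. Hence $h(t-s)=\varphi_s$ and $h(s)=(0,H_t(\cdot+s))$ for large $t$. In between, $h(s')$ is supported in $x\le C-\min(s',t-s')$, so the right hand side of \eqref{duh} is at most $Cs^{-1}$. During the reflection, \eqref{star} gives for $v=z(s')+s'$
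\[
\lambda(s')^2=\kappa|v|(1+o(1)),\qquad z(s')-s'+t=\kappa^{-1}\log(\Lambda|v|)+o(1).
\]
Therefore $\|h(s)-F_-^{t,s}\|\to0$, which proves \eqref{l1}.

For \eqref{l2} we take $h(s')=F_+^{t,s'}$. For large $t$ it is supported in $[-s',-s'+1]$, which meets neither the boundary nor $J$. Moreover $(\partial_{s'}-\ii b)h=\ii Vh$, and \eqref{duh} applies.

Both terms in \eqref{l3} are isometric in $F$. We may thus assume by density that $F=F_1'$ with $F_1\in\coinf(\rr)$. For $0\le s'\le s$ set
\[
h(s',x)=\e^{-\ii\theta(s')}\Lambda^{1/2}\Big(-\frac{\ii V_{12}(-s')}{2\Lambda}F_1,\ F\Big)(\Lambda(x+s')).
\]
This function is supported within $O(\Lambda^{-1})$ of $x=-s'$, hence away from the boundary for large $t$. A direct computation gives $\|(\partial_{s'}-\ii b)h\|=O(\Lambda^{-1})$, and $\|P_gh(s')\|\to0$. Now \eqref{duh} gives \eqref{l3}.
\end{proof}

\subsection{Limit points of the evolved state}
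\begin{proposition}\label{limit}
Let $\omega$ be an even state in the folium of $\omega_\vac$. Every sequence $t_n\to+\infty$ has a subsequence along which
\[
\omega(\tau(0,t)A)\to\nu(A),\qquad A\in\bigcup_s\fA_s,
\]
for some $\nu\in\cS(V,I)$.
\end{proposition}
\begin{proof}
Let $\widehat\fA^a$ be generated by the $\psi(h)$ with $h$ supported in $]-a,+\infty[$ and the $\tilde\psi(\tilde\varphi)$ with $\tilde\varphi$ supported in $]-\infty,a[$. The map
\[
h\oplus\tilde\varphi\mapsto h+\big(K(0,\tilde\varphi)\big)^{t,t}
\]
is an isometry into $\fh_t$ for large $t$, since the last term is supported in $[-t,-t+1]$. It induces an even morphism $\iota_t:\widehat\fA^a\to\fA_t$. By a diagonal argument, $\omega\circ\tau(0,t)\circ\iota_t$ converges on $\bigcup_a\widehat\fA^a$ along a subsequence. The limit extends to an even state $\nu$ on $\widehat\fA$, and it remains to check \eqref{twopoint}.

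We first note that if $h_t\to0$ weakly and boundedly in $\fh_0$, then
\begin{equation}\label{central}
\omega(\psi^*(h_t)\psi(h_t))-(h_t|\one_{\rr^+}(b_0)h_t)\to0.
\end{equation}
Indeed the commutator of $\psi^*(h_t)\psi(h_t)$ with any element of $\fA_0$ tends to $0$. Its weak limit points in the irreducible vacuum representation are thus scalars.

Let $X=(\varphi,\tilde\varphi,0)$ with $\varphi,\tilde\varphi\in\coinf(\rr)$, and let $\Psi_s$ be the expression under the limit in \eqref{infield}. By \eqref{finite}, for large $t$,
\[
\tau(0,t)\iota_t(\Psi_s)=\tau(0,t-s)\psi(\varphi_s)+\tau(0,t)\psi(F_+^{t,t}).
\]
We let $t\to+\infty$ and then $s\to+\infty$. Lemma~\ref{left}, \eqref{central} and Lemmas~\ref{cov}, \ref{unruh} give
\[
\nu(\Psi(X)^*\Psi(X))=(F|\one_{\rr^+}(-\ii\partial_v)F)=(X|\Pi X).
\]

Let now $X=(0,0,\zeta)$ with $\zeta\in\fk_0$. Then $\tau(0,t)\iota_t(\Psi_s)=\tau(0,t-s)\psi(\chi\zeta_s)$. Applying \eqref{duh} and \eqref{cook} to $h(s')=\chi\zeta_{t-s'}$, we see that this equals $\psi(\chi\zeta_t)+O(s^{-\epsilon})$, uniformly in $t$. We conclude by \eqref{central} and Lemma~\ref{cov}.
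\end{proof}

\section{Uniqueness of the incoming vacuum}\label{sec4}
In this section we consider an abstract Fermi field with a quartic interaction.

\subsection{Notations and hypotheses}
Let $\cZ=L^2(\rr,dp;\cc^N)$ and $\fB=\CAR(\cZ)$, with generators $a(k)$. We set
\[
k_t=\e^{\ii tp}k,\qquad\sigma_ta(k)=a(k_t),\qquad\check k(x)=(2\pi)^{-1/2}\int\e^{-\ii px}k(p)dp,
\]
so that $\check k_t=\check k(\cdot-t)$. We are given four fields
\[
\xi_\alpha=a(k^\alpha)+a^*(k^\alpha),\qquad\xi_\alpha\xi_{\alpha'}+\xi_{\alpha'}\xi_\alpha=2\delta_{\alpha\alpha'},\qquad1\le\alpha,\alpha'\le4,
\]
which generate a finite dimensional algebra $\fF$. Let $I\in\fF$ be even and selfadjoint, with a \emph{non-zero coefficient of $\xi_1\xi_2\xi_3\xi_4$}, and define $\tau_t$ by \eqref{tau}.

Let $\mathbf k(p)$ be the $4\times N$ matrix with rows $k^\alpha(p)$. We make two hypotheses.

\smallskip
\noindent{\bf (H1)} One has $k^\alpha\in H^q(\rr;\cc^N)$ for some $q>1$.

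\smallskip
\noindent{\bf (H2)} There is $\delta>0$ such that for each $\Delta\in\rr$ there is a sequence $p_n\to+\infty$ with the following properties.
\begin{enumerate}
\item The matrix $\mathbf k(p)$ has rank $4$ for $|p-p_n|\le\delta$.
\item For $j=1,2$ there are continuous $\eta_n^j:[-\delta,\delta]\to\cc^N$ such that the functions $p\mapsto\mathbf k(\Delta-2p_n+p)\eta_n^j(p)$ are $C^2$ and converge in $C^2$ to limits $\theta^j$, with $\theta^1(0)$ and $\theta^2(0)$ linearly independent.
\end{enumerate}

By (H1) we have
\begin{equation}\label{decay}
\|\one_{\{|x|\ge\rho\}}\check k^\alpha\|\le C\langle\rho\rangle^{-q},\quad\rho\geq0,
\end{equation}
and in particular $\check k^\alpha\in L^1$. For $k\in\cZ$ let
\begin{equation}\label{drive}
w_k(t)=\big((k|k^\alpha_t)\big)_\alpha=\int\e^{\ii tp}\,\mathbf k(p)\overline{k(p)}\,dp\in\cc^4.
\end{equation}
For $w\in\cc^4$ and $O\in\fF$ we set $\partial_wO=\frac12\sum_\alpha w_\alpha[\xi_\alpha,O]_\pm$ and $O(t)=\tau_t(O)$. The field $a(k;t)=\tau_t(a(k_{-t}))$ satisfies
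\begin{equation}\label{yf}
[a(k;t),O(t)]_\pm=(\partial_{w_k(t)}O)(t),\qquad\partial_ta(k;t)=\ii(\partial_{w_k(t)}I)(t).
\end{equation}
If $\check k\in L^1$, then $w_k\in L^1$. By \eqref{yf} and density, the morphisms
\[
\gamma^\pm=\lim_{t\to\pm\infty}\tau_t\circ\sigma_{-t}=\lim_{t\to\pm\infty}{\rm Ad}\,R_t
\]
exist pointwise on $\fB$. We write $a^\pm(k)=\gamma^\pm(a(k))$.

Let $\cS$ be the set of even states $\nu$ on $\fB$ with $\nu(a^-(k)^*a^-(k))=0$ for all $k\in\cZ$. It is weak-$*$ compact and invariant under $\tau_t$.

\begin{theorem}\label{unique}
Under {\rm (H1)} and {\rm (H2)}, the set $\cS$ has at most one element.
\end{theorem}

\subsection{Cyclicity for the outgoing fields}
\begin{proposition}\label{cyclic}
Let $\nu\in\cS$, with GNS space $\cH$ and GNS vector $\Omega$. Then $\gamma^+(\fB)\Omega$ is dense in $\cH$.
\end{proposition}
\begin{proof}
Let $\cK$ be the closure of $\gamma^+(\fB)\Omega$.

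\emph{Step 1: a reduction formula.} Let $O_1,\dots,O_l\in\fF$ be homogeneous, with parities $|O_i|$, and let $t_1,\dots,t_l$ be distinct. We denote by $T[O_1(t_1)\cdots O_l(t_l)]$ the product rearranged with later times to the left, multiplied by the sign of the permutation of the odd factors. If $w=w_k\in L^1$, then
\begin{multline}\label{lsz}
a^+(k)\,T[O_1(t_1)\cdots O_l(t_l)]\Omega=\ii\int_\rr T[(\partial_{w(s)}I)(s)\,O_1(t_1)\cdots O_l(t_l)]\Omega\,ds\\
+\sum_{i=1}^l(-1)^{|O_1|+\dots+|O_{i-1}|}\,T[O_1(t_1)\cdots(\partial_{w(t_i)}O_i)(t_i)\cdots O_l(t_l)]\Omega.
\end{multline}
To see this, move $a(k;s)$ from $s=+\infty$ to $s=-\infty$. Between the times $t_i$ use the second identity in \eqref{yf}, and at each $t_i$ use the first. At the end $a^-(k)\Omega=0$.

\emph{Step 2: time-ordered products.} We show by induction on $l$ that $T[\mathcal F]\Omega\in\cK$ for all $\mathcal F=\xi_{\alpha_1}(t_1)\cdots\xi_{\alpha_l}(t_l)$ with distinct times. This is clear for $l=0$. Assume it for at most $l$ factors, fix such an $\mathcal F$ and a vector $\Xi\perp\cK$, and set
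\[
C(s)=\big((\Xi|T[\xi_\alpha(s)\mathcal F]\Omega)\big)_\alpha\in\cc^4.
\]
This function is bounded, and continuous away from the $t_i$. We must show that it vanishes.

Fix a non-zero $\eta\in\coinf(]-\delta,\delta[)$ and let $\varrho(s)=\int\e^{\ii sp}\eta(p)dp$. Let $\Delta\in\rr$, and take $p_n$ and $\theta=\theta^j$ from (H2). Let $e,e'\in\cc^4$ and $\eta'\in\coinf(]-\delta,\delta[)$. By (H2) and \eqref{drive} there are $k_{1,n},k_{2,n},k_{3,n}\in\cZ$ whose functions $w_k$ are
\[
w_1=\e^{\ii(\Delta-2p_n)s}v_n(s),\qquad w_2=\e^{\ii p_ns}\varrho(s)e,\qquad w_3=\e^{\ii p_ns}\varrho(s)e',
\]
where $\sup_s\langle s\rangle^2|v_n(s)-v(s)|\to0$ and $v(s)=\int\e^{\ii sp}\theta(p)\eta'(p)dp$.

The vector $a^+(k_{1,n})a^+(k_{2,n})a^+(k_{3,n})T[\mathcal F]\Omega$ belongs to $\cK$. We expand it by applying \eqref{lsz} three times. Each of the three operators either inserts a new factor $\partial_wI$, which we call a vertex and whose time is integrated, or differentiates a factor already present. There are three kinds of terms.

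(a) Terms with no vertex. They belong to $\cK$ by the induction hypothesis.

(b) Terms in which some vertex carries exactly one or two of $w_1,w_2,w_3$. The integral over the time $s$ of this vertex contains a factor $\e^{\ii p's}$, where
\[
p'\in\{p_n,\ 2p_n,\ \Delta-p_n,\ \Delta-2p_n\}.
\]
Remove the oscillating factors of all vertices, as well as the bounded constants coming from the $w_i(t_{i'})$. What remains converges in $L^1$, as an $\cH$-valued function of the vertex times. By the Riemann--Lebesgue lemma these terms tend to $0$.

(c) The term with a single vertex carrying $w_1$, $w_2$ and $w_3$. It tends to
\[
\ii\int\e^{\ii\Delta s}\varrho(s)^2\,T[(\partial_{v(s)}\partial_e\partial_{e'}I)(s)\,\mathcal F]\Omega\,ds.
\]

This last vector therefore belongs to $\cK$. Only the quartic part of $I$ survives three derivatives. Thus $\partial_v\partial_e\partial_{e'}I$ is a fixed non-zero multiple of the formal determinant $\det(v,e,e',\xi)$, and we obtain
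\[
\int\e^{\ii\Delta s}\varrho(s)^2\det(v(s),e,e',C(s))\,ds=0.
\]
Let $\eta'\geq0$ tend to the Dirac mass at $0$, so that $v(s)\to\theta(0)$ boundedly. As $e,e'$ are arbitrary, the vector $\int\e^{\ii\Delta s}\varrho^2C\,ds$ is parallel to $\theta^j(0)$. This holds for $j=1$ and $j=2$, so the vector is zero. Since $\Delta$ is arbitrary, $\varrho^2C=0$ almost everywhere. The function $\varrho$ is analytic, hence $C=0$, and the induction is complete.

By continuity we may let times coincide. Let $\cK_t$ be the span of the vectors $O_l(t_l)\cdots O_1(t_1)\Omega$ with $l\ge0$, $O_i\in\fF$ and $t_1\le\dots\le t_l\le t$. We have shown that $\cK_t\subset\cK$.

\emph{Step 3: arbitrary fields.} We show that $\tau_t(B)\cK_t\subset\cK$ for all $t$ and all monomials $B$ in the $a^{(*)}(k)$, by induction on the degree of $B$. Degree $0$ is Step~2. For $\Theta\in\cK_t$ and $t'\ge t$,
\[
\tau_{t'}(\sigma_{t-t'}B)\Theta-\tau_t(B)\Theta=-\ii\int_t^{t'}\tau_s([I,\sigma_{t-s}B])\Theta\,ds.
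\]
By the CAR, $[I,\sigma_{t-s}B]$ is a finite sum of terms $B'O$, where $O\in\fF$ and $B'$ is a monomial of lower degree. Since $O(s)\Theta\in\cK_s$, the integral belongs to $\cK$. As $t'\to+\infty$ the first term on the left tends to $\gamma^+(\sigma_tB)\Theta\in\cK$. Hence $\tau_t(B)\Theta\in\cK$.

Taking $t=0$ and $\Theta=\Omega$ we obtain $\cK=\cH$.
\end{proof}

\subsection{Compactness}
For $\rho\in\rr$ let $\cZ_\rho$ be the space of $k$ with $\check k$ supported in $[-\rho,+\infty[$. Let $P_\rho$ be the projection on $\cZ_\rho$ and $\fB_\rho=\CAR(\cZ_\rho)$. Then $\sigma_t\fB_\rho=\fB_{\rho-t}$. For a functional $\mu$ on $\fB$, we denote by $\|\mu\|_\rho$ the norm of its restriction to $\fB_\rho$.

\begin{lemma}\label{markov}
There is a function $\varepsilon(\rho)$, tending to $0$ as $\rho\to+\infty$, with the following property. For $\rho,t\ge0$ and $B\in\fB_\rho$ there is $B'\in\fB_\rho$ with
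\[
\|B'\|=\|B\|,\qquad\|R_tBR_t^*-B'\|\le\varepsilon(\rho)\|B\|.
\]
\end{lemma}
\begin{proof}
In $\sigma_t(I)$ replace each $k^\alpha_t$ by $P_\rho k_t^\alpha$, and take the selfadjoint part. By \eqref{decay} the error is at most $C\langle\rho+t\rangle^{-q}$. The unitary $R_t'$ defined as in \eqref{tau} with this new interaction belongs to $\fB_\rho$, and $\|R_t-R'_t\|\le C'\langle\rho\rangle^{1-q}$. Take $B'=R'_tBR_t'^*$.
\end{proof}

The next lemma rests on a pull-through bound. Bounds of this kind are familiar for ground states; see \cite{AB} for impurity models.

\begin{lemma}\label{compact}
Let $\rho\ge0$.
\begin{enumerate}
\item If $\nu_n\in\cS$ converges to $\nu$ in the weak-$*$ topology, then $\|\nu_n-\nu\|_\rho\to0$.
\item The GNS space of any $\nu\in\cS$ contains a unit vector annihilated by all $a(k)$, $k\in\cZ_\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu\in\cS$. For $k\in\cZ_\rho$, \eqref{yf} gives
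\[
\|a(k)\Omega\|\le C\sum_\alpha\int_{-\infty}^0|(k|P_\rho k_t^\alpha)|\,dt.
\]
Let $(u_j)$ be an orthonormal basis of $\cZ_\rho$, $a_j=a(u_j)$, and $P^{>l}$ the projection on the span of the $u_j$ with $j>l$. By Minkowski's inequality
\[
\Big(\sum_{j>l}\|a_j\Omega\|^2\Big)^{1/2}\le C\sum_\alpha\int_{-\infty}^0\|P^{>l}P_\rho k_t^\alpha\|\,dt=:\delta_l.
\]
The numbers $\delta_l$ do not depend on $\nu$. They tend to $0$ by \eqref{decay} and dominated convergence.

Let $Q_l$ be the product of the commuting projections $a_ja_j^*$, $j>l$, in the GNS space. Then $\|(\one-Q_l)\Omega\|\le\delta_l$. Let $E_l$ be the map from $\fB_\rho$ to the algebra generated by $a_1,\dots,a_l$ which deletes the normal ordered monomials containing an index $j>l$. It is a contraction, being a compression in the Fock representation. On monomials one checks that $Q_lBQ_l=Q_lE_l(B)Q_l$. Hence
\[
|\nu(B)-\nu(E_lB)|\le4\delta_l\|B\|,\qquad B\in\fB_\rho,\ \nu\in\cS.
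\]
Since $E_l$ has finite rank, this proves (1).

For large $l$ we have $Q_l\Omega\ne0$. Choose a maximal subset $S\subset\{1,\dots,l\}$ such that $\prod_{j\in S}a_j\,Q_l\Omega\ne0$. This vector is annihilated by every $a_j$, which proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{unique}}
Suppose that $\nu_1\ne\nu_2$ belong to $\cS$.

\emph{Step 1: two orthogonal elements of $\cS$.} Let $P\in\fB^{**}$ be the support projection of $\nu_1+\nu_2$. Then $a^-(k)P=0$ for all $k$. The positive and negative parts of $\nu_1-\nu_2$ are even, have equal norms, and are supported in $P$. Normalizing them we get $\nu_\pm\in\cS$ such that $\mu=\nu_+-\nu_-$ has norm $2$.

\emph{Step 2: two elements which can be distinguished at all times.} Let $\rho\ge0$, and let $B\in\bigcup_{\rho'}\fB_{\rho'}$ with $\|B\|\le1$. For large $s$ we have $\sigma_sB\in\fB_\rho$. By Lemma~\ref{markov},
\[
|\mu(B)|=|\mu\circ\tau_{-s}(R_s\sigma_s(B)R_s^*)|\le\|\mu\circ\tau_{-s}\|_\rho+2\varepsilon(\rho).
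\]
Hence $\liminf_{s\to+\infty}\|\mu\circ\tau_{-s}\|_\rho\ge2-2\varepsilon(\rho)$.

Choose $s_n\to+\infty$ such that $\nu_\pm\circ\tau_{-s_n}$ have weak-$*$ limits $\nu'_\pm\in\cS$. For every $t$, $\nu_\pm\circ\tau_{t-s_n}$ then converges to $\nu'_\pm\circ\tau_t$. By Lemma~\ref{compact}~(1) the convergence holds for $\|\cdot\|_\rho$. Therefore
\begin{equation}\label{apart}
\|(\nu'_+-\nu'_-)\circ\tau_t\|_\rho\ge2-2\varepsilon(\rho),\qquad t\in\rr,\ \rho\ge0.
\end{equation}

\emph{Step 3: an observable at infinite time.} We apply \eqref{apart} with $\rho=n$ and $t=2n$. It gives even selfadjoint $B_n\in\fB_n$ with $\|B_n\|\le1$ such that
\[
A_n:=\tau_{2n}(B_n)=R_{2n}\sigma_{2n}(B_n)R_{2n}^*
\]
satisfies $\nu'_\pm(A_n)\to\pm1$. In the GNS spaces $\cH_\pm$ of $\nu'_\pm$ this means that $A_n\Omega_\pm\to\pm\Omega_\pm$.

Let $\check k$ have compact support. The even element $\sigma_{2n}(B_n)\in\fB_{-n}$ commutes with $a^{(*)}(k)$ for large $n$. Since $R_{2n}a(k)R_{2n}^*\to a^+(k)$, we deduce that $\|[A_n,B]\|\to0$ for all $B\in\gamma^+(\fB)$. By Prop.~\ref{cyclic},
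\begin{equation}\label{strong}
A_n\to\pm\one\quad\text{strongly on }\cH_\pm.
\end{equation}

\emph{Step 4: conclusion.} Fix $\rho\geq0$ with $\varepsilon(\rho)<1$, and let $\Theta_\pm\in\cH_\pm$ be the vectors of Lemma~\ref{compact}~(2). Both define the Fock vacuum state on $\fB_\rho$. By Lemma~\ref{markov}, $A_n$ lies within $\varepsilon(\rho)$ of $\fB_\rho$. Hence
\[
|(\Theta_+|A_n\Theta_+)-(\Theta_-|A_n\Theta_-)|\le2\varepsilon(\rho)<2.
\]
This contradicts \eqref{strong}. \qed

\begin{remark}
Thm.~\ref{unique} also gives a steady state at arbitrary coupling in the abstract setting. If $\omega$ is the Fock vacuum on $\fB$ and $w_k\in L^1$, then \eqref{yf} implies
\[
\omega\circ\tau_t(a^-(k)^*a^-(k))^{1/2}\le C\int_{-\infty}^{-t}|w_k(s)|\,ds.
\]
So all limit points of $\omega\circ\tau_t$ as $t\to+\infty$ lie in $\cS$, and $\omega\circ\tau_t$ converges.
\end{remark}

\section{Hawking effect}\label{sec5}
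We now return to the Dirac field and prove the results of Subsect.~\ref{sec1.3}.

\subsection{The limit state}
By Prop.~\ref{limit}, the set $\cS(V,I)$ is never empty.

\begin{proposition}\label{criterion}
If $\cS(V,I)$ has a single element $\nu$, then the Hawking effect holds for $(V,I)$, and $\omega_{\rm H}$ is the restriction of $\nu$ to $\fA_\infty$. This state is $\tau_t$-invariant and depends on $z$ only through $\kappa$, and $\omega_{\rm H}\circ\gamma$ is the free Unruh state.
\end{proposition}
\begin{proof}
The convergence follows from Prop.~\ref{limit} and the invariance from Lemma~\ref{closed}. Def.~\ref{invac} involves $z$ only through $\kappa$. The last claim holds because the first diagonal entry of $\Pi^\rl(E)$ is $c(E)$.
\end{proof}

\begin{proposition}\label{single}
If $V\in\cV_\epsilon$ has a centrifugal tail, $(V,g)$ is non-degenerate and $I\in\cI_g$, then $\cS(V,I)$ has a single element.
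\end{proposition}
\begin{proof}
We put the model in the form of Sect.~\ref{sec4}. As in Subsect.~\ref{sec2.5}, identify $\fh\oplus L^2(\rr)$ with $L^2(\rr,dE;\cc^2)\oplus L^2(\{|E|>m\})$, where the first summand carries $(h^\rl,\hat{\tilde\varphi})$ and the second $h^\rg$. We write $\psi$ for the fields over this space. For
\[
k=(k_1,k_2,k_3,k_4)\in\cZ':=L^2(\rr;\cc^2)\oplus L^2(]m,+\infty[;\cc^2)
\]
we set
\[
a(k)=\psi\big(k_1(-E)n_-(E)\oplus k_3(-E)\big)+\psi^*\big(\overline{k_2(E)}n_+(E)\oplus\overline{k_4(E)}\big).
\]
This identifies $\widehat\fA$ with $\CAR(\cZ')$, and $\sigma_ta(k)=a(\e^{\ii tp}k)$. The incoming vacua are the states annihilated by all $\gamma(a(k))$.

Embed $\cZ'$ in $\cZ=L^2(\rr;\cc^4)$, extending functions by zero. The added modes do not interact. Taking the graded tensor product with their Fock vacuum therefore maps $\cS(V,I)$ injectively into the set $\cS$ of Sect.~\ref{sec4}, for
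\[
\xi_{2j-1}=\psi(f_j)+\psi^*(f_j),\qquad\xi_{2j}=\psi(\ii f_j)+\psi^*(\ii f_j),\qquad j=1,2.
\]
The coefficient of $\xi_1\xi_2\xi_3\xi_4$ in $I$ is non-zero since $I\in\cI_g$.

It remains to check (H1) and (H2). Write $\psi(f_j)=a(k_j^-)+a^*(k_j^+)$, so that $k^{2j-1}=k_j^-+k_j^+$ and $k^{2j}=\ii(k_j^--k_j^+)$. Both hypotheses are unchanged if $\mathbf k$ is multiplied on the left by a constant invertible matrix. We may thus use the matrix with rows $k_1^-,k_2^-,k_1^+,k_2^+$. Since $1-c(-p)=c(p)$, this matrix is
\[
\begin{pmatrix}
\sqrt{c(p)}\;\overline{y^\rl(-p)}&0&\one_{\{p>m\}}\overline{y^\rg(-p)}&0\\[1mm]
0&\sqrt{c(p)}\;y^\rl(p)&0&\one_{\{p>m\}}y^\rg(p)
\end{pmatrix},
\]
where each entry is a column in $\cc^2$.

The function $\sqrt c$ has bounded derivatives of all orders, and $y^\rg$ vanishes on $[-m,m]$. So (H1) follows from Prop.~\ref{sobolev}. Part (1) of (H2) follows from Prop.~\ref{windows}~(1). Part (2) follows from Prop.~\ref{windows}~(2), applied to the first two columns. Here we use that $c(p)>0$ for $p<0$, that is, that the Hawking temperature is positive. We conclude by Thm.~\ref{unique}.
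\end{proof}

\subsection{Proof of the main results}
Thm.~\ref{thA} follows from Lemma~\ref{dense} and Props.~\ref{criterion} and \ref{single}.

\begin{proof}[Proof of Thm.~\ref{thB}]
The set $\cI_g$ is open in a finite dimensional real vector space, so it is an increasing union of compact sets $\mathcal C_j$. For $A$ in a countable dense subset of $\widehat\fA$ and $j\ge1$, let $\mathcal E_{A,j}$ be the set of $V\in\cV_\epsilon$ such that
\[
|\nu(A)-\nu'(A)|\ge1/j\quad\text{for some }I\in\mathcal C_j\text{ and }\nu,\nu'\in\cS(V,I).
\]
This set is closed, by Lemma~\ref{closed} and the sequential compactness of $\mathcal C_j$ and of the state space. Its complement is dense by Lemma~\ref{dense} and Prop.~\ref{single}. By Baire's theorem the complement of $\bigcup_{A,j}\mathcal E_{A,j}$ is a dense $G_\delta$ set. For $V$ in this set, $\cS(V,I)$ has a single element for every $I\in\cI_g$, and Prop.~\ref{criterion} applies.
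\end{proof}

\subsection{Counterexamples}
\begin{proof}[Proof of Thm.~\ref{thC}]
We identify a function $h\in\coinf(J)$ with $h\otimes e_1$, on which $b$ and $b_0$ act as $D$. Fix a real $h\in\coinf(J)$ with $\|h\|=1$, and let $a=\|h'\|^2$. The numbers $(h|D^jh)$ for $j=0,1,2,3$ are $1,0,a,0$. For $s>0$ let $E_1\ne E_2$ be the roots of $E^2-sE-a$, and set
\[
\phi_1=(D-E_2)h,\qquad\phi_2=(D-E_1)h,\qquad g_0=(D^2-sD-a)h.
\]
Then $(D-E_j)\phi_j=g_0$ and $(g_0|\phi_j)=-sa$. We take $g=g_0/\|g_0\|$ and $\mu_1^n=\|g_0\|^2/(sa)$. Since $\phi_j\perp f_2$, we obtain for every $\mu_2$
\begin{equation}\label{eigen}
\big(b+\mu_1^n|f_1)(f_1|+\mu_2^n|f_2)(f_2|\big)\phi_j=E_j\phi_j,\qquad j=1,2.
\end{equation}

(1) In the Fock representation of $\fA_\infty$ with covariance $0$, we have $\tau_t={\rm Ad}\,\e^{-\ii tH}$, where $H$ is the sum of $I$ and of the second quantization of $b$. The empty vector is an eigenvector of $H$, and by \eqref{eigen} so is the one-particle vector $\phi_1$. They define two distinct $\tau_t$-invariant states $\omega_0$ and $\omega_1$. Since $\e^{\ii tb}\to0$ weakly,
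\[
\omega_j(\gamma(B))=\lim_{t\to+\infty}\omega_j(\sigma_tB)=\omega_0(B),\qquad B\in\fA_\infty,\ j=0,1.
\]
Two distinct states thus agree on $\gamma(\fA_\infty)$, and (AC) fails.

(2) If $\mu_2=0$, then $I=\mu_1^n\psi^*(f_1)\psi(f_1)$. By \eqref{duh0} and \eqref{eigen} we have $\tau(0,t)\psi(\phi_j)=\psi(\e^{-\ii tE_j}\phi_j)$. For $A=\psi^*(\phi_1)\psi(\phi_2)$ this gives
\[
\omega_\vac(\tau(0,t)A)=\e^{\ii t(E_2-E_1)}\big(h\big|\one_{\rr^+}(b_0)(b_0^2-sb_0-a)h\big).
\]
The last scalar product is an affine function of $s$. Since $(h|b_0h)=0$ and $b_0h\neq0$, its slope is $-\frac12(h|\,|b_0|h)\ne0$. It suffices to choose $s$ so that it does not vanish.
\end{proof}

\appendix
\section{An auxiliary result}\label{app}
The following is a standard fact on strong resolvent convergence.

\begin{lemma}\label{intertw}
Let $B$ be a selfadjoint operator on a Hilbert space $\cH_1$ with ${\rm Ker}\,B=\{0\}$. Let $B_t$ be selfadjoint operators on $\cH_2$, and $J_t:\cH_1\to\cH_2$ contractions. Assume that for each $h$ in a core of $B$, $J_th$ belongs to the domain of $B_t$ for large $t$, and $(B_tJ_t-J_tB)h\to0$. Then
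\[
\one_{\rr^+}(B_t)J_t-J_t\one_{\rr^+}(B)\to0\quad\text{strongly}.
\]
\end{lemma}
\begin{proof}
Consider the continuous functions $F$ vanishing at infinity such that $F(B_t)J_t-J_tF(B)\to0$ strongly. They form a closed algebra, which contains $(x\pm\ii)^{-1}$ by the resolvent identity. By the Stone--Weierstrass theorem it contains all continuous functions vanishing at infinity. Applying this to $F\in\coinf(\rr\setminus\{0\})$ and to $\one_{\rr^+}F$, we obtain the claim on the vectors $F(B)h$, which are dense.
\end{proof}

\end{document}
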